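\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Lint}{L^{\mathrm{int}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
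\DeclareMathOperator{\Symm}{Sym^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Congruences for Maass lifts]{Congruences for Maass lifts to $\U(2,2)$ by varying a theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field of prime discriminant $-D$ and let $\phi\in S_{k-1}(D,\chi_K)$ be a newform. Klosin proved that the Maass lift of $\phi$ to $\U(2,2)$ is congruent to a cusp form orthogonal to the Maass space, modulo the quotient of $\Lint(\Symm\phi,k)$ by two auxiliary $L$-values. We give a short proof of this theorem, with fewer hypotheses. The lift of $\phi$ is separated from all other lifts by letting the discriminant of a theta series run over inert primes. This replaces the construction of a hermitian Hecke operator and the use of Galois representations attached to hermitian modular forms. The Rankin--Selberg integral is evaluated by counting sublattices, and the Eisenstein series is used only where it converges.
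\end{abstract}

\maketitle

\section{Introduction}

Since Ribet's paper \cite{Ribet} of 1976, congruences between automorphic forms have been a principal source of the Selmer classes now predicted by the Bloch--Kato conjecture \cite{BlochKato}. Brown \cite{Brown07} and Katsurada \cite{Katsurada08} obtained such congruences for Saito--Kurokawa lifts. Klosin obtained them for Maass lifts to $\U(2,2)$, first for the field $\bfQ(i)$ \cite{Klosin09} and then for all imaginary quadratic fields $K$ of prime discriminant $-D$ \cite{Klosin15}. The main theorem of \cite{Klosin15} concerns an ordinary newform $\phi\in S_{k-1}(D,\chi_K)$. It says that if the $\varpi$-adic valuation of $\Lint(\Symm\phi,k)$ exceeds by $n>0$ that of a product of two twisted $L$-values of $\phi$ over $K$, then the Maass lift of $\phi$ is congruent modulo $\varpi^n$ to a cusp form orthogonal to the Maass space. Brown and Klosin \cite{BrownKlosin} extended the argument to $\U(n,n)$, and other congruences on unitary groups are studied in \cite{Takeda} and \cite{KatsuradaTakeda}.

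In this paper we give a simpler proof of the main theorem of \cite{Klosin15} (Theorem \ref{main} below). We keep the scheme of Brown and Klosin. One constructs a cusp form $\Xi$ with integral Fourier coefficients whose projection to the Maass space is $CF_\phi$, where $F_\phi$ is the lift of $\phi$ and $\val_\varpi(C)\le -n$. Then $F_\phi-C^{-1}\Xi$ is the required form. The trace of a theta series times an Eisenstein series has a computable inner product with $F_\phi$, but it has components along the other lifts as well. In \cite{Klosin15} these are removed by a hermitian Hecke operator. Its construction rests on the stability of an adelic Maass space under the Hecke algebra, on formulas for the descent of Hecke operators, and on a surjectivity theorem proved with the four-dimensional Galois representations of hermitian eigenforms.

Our observation is that the theta series already contains a parameter which does this job. For an inert prime $q$, let $\Xi_q$ be the form built from a binary hermitian form of discriminant $q$. For every newform $f$ we show that
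\begin{equation}\label{intro}
\langle \Xi_q,F_f\rangle=q^{2-k}\bigl(1+\psi(q)q^{1-m}\bigr)\,a_f(q)\cdot(\text{a number independent of }q),
\end{equation}
with a fixed Dirichlet character $\psi$ and a fixed integer $m$. Thus a linear combination of the $\Xi_q$ has the effect of a linear combination of the \emph{elliptic} Hecke operators $T_q$. By the Tchebotarev Density Theorem one such combination isolates $\phi$, at the cost of its congruence number (section \ref{sec:hecke}).

The proof of \eqref{intro} is also more elementary than its counterpart in \cite{Klosin15}. The Fourier coefficients of $F_f$ are explicit, so the Dirichlet series that arises can be summed directly, without standard $L$-functions on $\U(2,2)$ (section \ref{sec:maass}). Moreover we use an absolutely convergent Eisenstein series, which has no singular Fourier coefficients at a suitable cusp (section \ref{sec:eis}). It produces $L$-values to the right of the centre, and the functional equation for $\GL_2$ turns them into those of the theorem (section \ref{sec:cong}).

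No result of \cite{Klosin09} or \cite{Klosin15} is used. Like \cite{Klosin15}, we quote Hida's period formula, the $q$-expansion principle, Krieg's lifting and Sugano's norm formula (Theorems \ref{hida}, \ref{qexp} and \ref{lift}), together with standard facts on theta series, Siegel series and elliptic newforms. Hermitian Hecke operators occur only behind the known orthogonality of distinct lifts, which is part of Theorem \ref{lift}.

Several ideas are borrowed. The integral goes back to Andrianov and Kalinin \cite{AK} and, for unitary groups, to Shimura \cite[\S22]{Shimura00}. Proposition \ref{dirichlet} is an instance of the identities of Andrianov type in \cite[\S20]{Shimura00}, although we prove it from scratch. Varying $q$ is analogous to extracting Fourier coefficients in one variable of a pullback formula, as in \cite{Katsurada08}. The use of inertia at $\ell$ to distinguish a Galois representation from a cyclotomic twist is taken from \cite[\S6]{Klosin15}.

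\section{Notation and terminology}

\subsection{Number fields and Hecke characters}
Throughout, $K=\bfQ(\delta)$ with $\delta=\sqrt{-D}$ has discriminant $-D$, where $D$ is a prime. Its class number $h_K$ is odd, and $\chi_K$ denotes its quadratic character. We fix an integer $k\geq 8$ divisible by $\#\OK^\times$, a prime $\ell>k$ different from $D$, and an isomorphism $\ov{\bfQ}_\ell\cong\bfC$. Let $E/\bfQ_\ell$ be a finite extension, which we enlarge when necessary, with valuation ring $\Oo$ and uniformizer $\varpi$. We write $a\sim b$ if $a\in\Oo^\times b$. A Fourier series is \emph{integral} if its coefficients lie in $\Oo$. We put $e(z)=e^{2\pi iz}$, and $\varepsilon$ is the $\ell$-adic cyclotomic character. For a Hecke character $\omega$ of $K$ we denote by $\omega^*$ the ideal character, extended by zero. A superscript on an $L$-function indicates omitted Euler factors.

\subsection{The unitary group}
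Let $J=\left[\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right]$, let $G=\SU(2,2)=\{g\in\SL_{4/K}\mid gJg^*=J\}$, and let $\Gamma=G(\bfZ)$. We write elements of $G$ in blocks $\left[\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right]$ and put
\[
n(b)=\begin{bmatrix}I&b\\0&I\end{bmatrix},\qquad \ov n(c)=\begin{bmatrix}I&0\\c&I\end{bmatrix},\qquad t(a)=\begin{bmatrix}a&0\\0&(a^*)^{-1}\end{bmatrix}.
\]
Here $b,c$ lie in the space $\Her$ of hermitian $2\times2$ matrices, and $\det a$ is fixed by conjugation. The $n(b)t(a)$ form the Siegel parabolic $P$. Put $\Gamma_\infty=\Gamma\cap P(\bfQ)$, and let $\Gamma_0(N)\subset\Gamma$ be defined by $c\equiv0\pmod N$. For $\gamma\in\Gamma_0(N)$ the number $\det d$ is a rational integer prime to $N$. The group $G(\bfZ_p)$ is generated by $P(\bfZ_p)$ and the integral $\ov n(c)$. By strong approximation for $\SL_{2/K}$ the group $P$ has class number one, so the Iwasawa decomposition gives
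\begin{equation}\label{onecusp}
G(\bfQ)=P(\bfQ)\Gamma .
\end{equation}

\subsection{Elliptic modular forms}
Let $\mN$ be the basis of newforms $f=\sum a_f(n)e(nz)$ of $S_{k-1}(D,\chi_K)$, and let $f^\rho$ be the form with conjugate coefficients. Then $a_{f^\rho}(n)=\chi_K(n)a_f(n)$ for $D\nmid n$, and $|a_f(D)|^2=D^{k-2}$. For $p\ne D$ let $\alpha_p,\alpha_p'$ be the roots of $X^2-a_f(p)X+\chi_K(p)p^{k-2}$, and put $\alpha_D=a_f(D)$, $\alpha'_D=\ov{a_f(D)}$. For a prime $\fp$ of $K$ of norm $p^d$ set $H_{f,\fp}(X)=(1-\alpha_p^dX)(1-\alpha_p'^{\,d}X)$. For unitary $\omega$ define
\begin{align*}
L(\BC(f),s,\omega)&=\prod_\fp H_{f,\fp}\bigl(\omega^*(\fp)\Nm\fp^{-s}\bigr)^{-1},\\
L(\Symm f,s)&=\prod_p\bigl[(1-\alpha_p^2p^{-s})(1-\chi_K(p)p^{k-2-s})(1-\alpha_p'^{\,2}p^{-s})\bigr]^{-1}.
\end{align*}
The first product converges absolutely for $\operatorname{Re}s>k/2$.

Suppose that $f\ne f^\rho$ and that $\omega$ has conductor $\fc$ and infinity type $(z/|z|)^\nu$ with $0\le\nu\le k-2$. The base change of $f$ to $K$ is cuspidal and everywhere unramified, with trivial central character \cite{Langlands}. Hence by \cite{JL} the function
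\[
\mathcal L(s,\omega)=(2\pi)^{-2s}\,\Gamma(s+\nu/2)\,\Gamma(s-\nu/2)\,L(\BC(f),s,\omega)
\]
is entire and satisfies
\begin{equation}\label{FE}
\mathcal L(s,\omega)=w\,(D\,\Nm\fc)^{k-1-2s}\,\mathcal L(k-1-s,\ov\omega),
\end{equation}
where $w$ is a power of $i$ times the square of the root number of $\omega$. That root number is a product of a root of unity, normalized Gauss sums and values of $\omega$ at primes dividing $D\fc$. So $w\sim1$ if $\fc$ is prime to $\ell$.

Let $\rho_f:G_\bfQ\to\GL_2(\Oo)$ be the Galois representation of $f$. It is unramified outside $D\ell$, with $\tr\rho_f(\Frob_p)=a_f(p)$ and $\det\rho_f=\chi_K\varepsilon^{k-2}$. We need two local facts (\cite[Theorem 3.26]{Hida00}, \cite[Theorems 2.5 and 2.6]{Edixhoven}).
\begin{itemize}
\item[(a)] On a decomposition group at $D$, $\rho_f$ is the sum of the unramified character $\Frob_D\mapsto a_f(D)$ and a character which equals $\chi_K$ on inertia.
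\item[(b)] On inertia at $\ell$, the constituents of $\ov\rho_f$ are $1$ and $\ov\varepsilon^{k-2}$ if $f$ is ordinary. Otherwise they are not powers of $\ov\varepsilon$.
\end{itemize}

From now on $\phi\in\mN$ is ordinary at $\ell$ and $\ov\rho_\phi|_{G_K}$ is absolutely irreducible. In particular $\phi\neq\phi^\rho$. The Hecke algebra $\bfT\subset\Oo^{\mN}$ is the $\Oo$-span of the vectors $T_n=(a_f(n))_f$. Let $\mathbf 1_\phi\in\Oo^\mN$ be the indicator function of $\phi$, and let $\eta$ generate the congruence ideal $\{x\in\Oo\mid x\mathbf 1_\phi\in\bfT\}$. Let $\Omega_\phi^\pm$ be the integral periods of \cite{Vatsal}. We let $\langle f,f\rangle$ be the integral of $|f|^2y^{k-3}\,dx\,dy$ over a fundamental domain for $\Gamma_0(D)$, not divided by the index.

\begin{thm}[{Hida \cite[Theorem 2.5]{Hida87}; see also \cite{Vatsal}}]\label{hida}
If $\ell\nmid D-1$, then $\langle\phi,\phi\rangle\sim\eta\,\Omega_\phi^+\Omega_\phi^-$.
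\end{thm}

The condition $\ell\nmid D-1$ makes it immaterial whether one works with $\Gamma_0(D)$ or $\Gamma_1(D)$. As in \cite{Klosin15} we put, for $j=1,2$ and $\nu\le k-4$,
\begin{align*}
\Lint(\BC(\phi),j+\nu/2,\omega)&=\frac{\Gamma(\nu+j)\,L^{D}(\BC(\phi),j+\nu/2,\omega)}{\pi^{\nu+2j}\,\Omega_\phi^+\Omega_\phi^-},\\
\Lint(\Symm\phi,k)&=\frac{\Gamma(k)\,L(\Symm\phi,k)}{\pi^{k+2}\,\Omega_\phi^+\Omega_\phi^-}.
\end{align*}
These numbers are algebraic \cite{Shimura76,Sturm}.

\subsection{Hermitian modular forms}
Let $\bfH=\{Z=X+iY\mid X,Y\in\Her(\bfC),\ Y>0\}$. For $g\in G(\bfQ)$ put $j(g,Z)=\det(cZ+d)$ and $(F|_rg)(Z)=j(g,Z)^{-r}F(gZ)$. Let $S_k(\Gamma)$ be the space of cusp forms of weight $k$ for $\Gamma$, with inner product
\[
\langle F,F'\rangle=\int_{\Gamma\backslash\bfH}F\,\ov{F'}\,(\det Y)^{k-4}\,dX\,dY,
\]
where $dX=dx_{11}\,dx_{22}\,d\operatorname{Re}x_{12}\,d\operatorname{Im}x_{12}$ and likewise for $dY$. Fourier expansions are indexed by the lattice $\mS$ of those $T\in\Her(K)$ with $x^*Tx\in\bfZ$ for all $x\in\OK^2$. We put $\Delta(T)=D\det T\in\bfZ$, and we let $\epsilon(T)$ be the greatest common divisor of the integers $x^*Tx$.

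We use the integral
\begin{equation}\label{gamma}
\int_{Y>0}e^{-\tr TY}(\det Y)^{s-2}\,dY=\pi\,\Gamma(s)\Gamma(s-1)(\det T)^{-s},
\end{equation}
and the convergence of $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}|j(\gamma,Z)|^{-\sigma}$ for $\sigma>4$ \cite{Braun}.

\begin{thm}[{$q$-expansion principle, \cite[\S8.4]{Hida04}}]\label{qexp}
Let $F$ be a modular form of weight $r$ for the principal congruence subgroup of $\Gamma$ of level $N$, where $\ell\nmid N$. If $F$ is integral, then so is $F|_r\gamma$ for every $\gamma\in\Gamma$.
\end{thm}

\section{The Maass space}\label{sec:maass}

\subsection{The Maass lift}
The \emph{Maass space} consists of the forms in $S_k(\Gamma)$ whose Fourier coefficients have the shape
\begin{equation}\label{maass}
A(T)=\sum_{d\mid\epsilon(T)}d^{k-1}c\bigl(\Delta(T)/d^2\bigr)
\end{equation}
for some function $c$. Since $-\Delta(T)$ is a square modulo $D$, only arguments $n$ with $\chi_K(n)\ne1$ occur. For $f\in\mN$ let $A_f(T)$ be given by \eqref{maass} with
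\[
c(n)=c_f(n)=\frac{a_f(n)-\ov{a_f(n)}}{1-\chi_K(n)},
\]
and put $F_f=\sum_{T>0}A_f(T)e(\tr TZ)$. The $A_f(T)$ are purely imaginary and lie in $\Oo$, and $F_{f^\rho}=-F_f$.

\begin{thm}[Krieg, Sugano, Ikeda]\label{lift}
The $F_f$ lie in $S_k(\Gamma)$ and span the Maass space, and $\langle F_f,F_g\rangle=0$ unless $g\in\{f,f^\rho\}$. If $f\ne f^\rho$, then
\[
\langle F_f,F_f\rangle\sim\pi^{-k-2}\,\langle f,f\rangle\,L(\Symm f,k).
\]
\end{thm}

The first assertion is in \cite{Krieg}. Orthogonality holds because $F_f$ is an eigenform whose standard $L$-function determines $\{f,f^\rho\}$ \cite[\S\S13, 16, 18]{Ikeda}. The norm formula is \cite[Proposition 17.4]{Ikeda}; see also \cite[\S2]{Katsurada17}. The suppressed constant is $\Gamma(k)/3$ times powers of $2$ and $D$.

\begin{rem}\label{adelic}
The theorem of \cite{Klosin15} is phrased adelically, and we record the translation. As $h_K$ is odd, the components of the adelic quotient of $\U(2,2)$ have central representatives, indexed by $b\in\Cl_K$. An adelic cusp form of full level and weight $(k,-k/2)$ is therefore a tuple $(F_b)_b$ of elements of $S_k(\Gamma)$. (The group $\U(2,2)(\bfZ)$ is generated by $\Gamma$ and scalars, and the scalars act trivially.) Inner products and congruences are taken component by component. For a character $\chi$ of $\Cl_K$, the space $\mS^\chi_{k,-k/2}$ consists of the tuples $(\chi(b)F)_b$. The condition defining adelic Maass forms, evaluated at $b$, is \eqref{maass} for $F_b$. The lift $f_{\phi,\chi}$ is by definition $(-i\sqrt D\,\chi(b)F_\phi)_b$.

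Allowing non-cuspidal Maass forms would only add the Siegel Eisenstein series \cite[\S2]{HKW}, which is orthogonal to all cusp forms.
\end{rem}

\subsection{A sum over sublattices}
Let $q$ be a prime inert in $K$. Choose $b\in\bfZ$ with $b^2\equiv-q\pmod D$ and put
\[
\tau=\tau_q=\begin{bmatrix}1&b/\delta\\-b/\delta&(b^2+q)/D\end{bmatrix}\in\mS,\qquad\text{so that }\Delta(\tau)=q .
\]
Give $\Lambda=\OK^2$ the hermitian form $h(x)=x^*\tau x$. The matrix $\delta\tau$ is integral of determinant $-q$. Hence for $p\ne q$ the lattice $\Lambda_p$ is self-dual for the pairing $\Tr_{K/\bfQ}(x^*\tau y)$.

For an $\OK$-submodule $M\subset\Lambda$ of finite index, let $\fa_M$ be its index ideal, let $\epsilon(M)=\gcd h(M)$, and let $\Delta(M)=q\,\Nm\fa_M$. Define $A_f(M)$ by \eqref{maass} using these invariants.

\begin{prop}\label{dirichlet}
Let $\kappa$ be a completely multiplicative function on the non-zero ideals of $\OK$, and put $W_p=p^{k-1}\kappa(p\OK)$. Then, as formal Dirichlet series,
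\[
\sum_MA_f(M)\kappa(\fa_M)=a_f(q)(1+W_q)\,
\frac{\prod_{p\ne q}(1-W_p/p)(1-\chi_K(p)W_p)}{\prod_\fp H_{f,\fp}(\kappa(\fp))\,H_{f,\fp}(\Nm\fp\cdot\kappa(\fp))}.
\]
\end{prop}

\begin{proof}
The prime-to-$D$ part $n'$ of $n=\Delta(M)/d^2$ satisfies $\chi_K(n')=-1$. Hence $c_f(n)=\prod_pc_p(\val_pn)$, where $c_p(r)=a_f(p^r)$ for $p\neq D$, while $c_D(0)=1$ and $c_D(r)=\alpha_D^r+\alpha_D'^{\,r}$ for $r\ge1$. So the sum is the product over $p$ of
\[
\mD_p=\sum_{M\subset\Lambda_p}\kappa(\fa_M)\sum_{p^i\mid\epsilon(M)}p^{i(k-1)}c_p(\val_p\Delta(M)-2i).
\]
We drop $p$ from $\alpha_p,\alpha'_p,W_p$. For $\fp\mid p$ put $X=\kappa(\fp)$, $Q=\Nm\fp$ and $H=H_{f,\fp}$. The sublattices of a lattice of rank two over $\Oo_{K,\fp}$, counted by colength, have generating series $z(y)=1/\bigl((1-y)(1-Qy)\bigr)$.

\emph{Split primes.} Put $Y=\kappa(\ov\fp)$ and write $|\cdot|$ for length. We have $\Lambda_p=V\oplus V^\vee$ with $V=\bfZ_p^2$, and $h$ is the duality pairing. Thus $M=M_1\oplus M_2^\vee$ for lattices $M_1\subset V\subset M_2$. Moreover $M_2/M_1\cong\bfZ/p^e\times\bfZ/p^{v-e}$ with $e=\val_p\epsilon(M)$ and $v=\val_p\Delta(M)$. This group has $1+p+\dots+p^{\min(e,j,v-j)}$ subgroups of order $p^j$. So the inner sum in $\mD_p$ equals
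\[
\sum_{i=0}^ep^i\sum_{j=i}^{v-i}\alpha^j\alpha'^{\,v-j}=\sum_{M_1\subset R\subset M_2}\alpha^{|R/M_1|}\alpha'^{\,|M_2/R|}.
\]
For a lattice $R$ put $r=|R/(R\cap V)|$ and $r'=|V/(R\cap V)|$. Summing over $M_1\subset R\cap V$ and $M_2\supset R+V$ first, we get
\[
\mD_p=z(\alpha X)\,z(\alpha'Y)\sum_R(\alpha Y)^{r}(\alpha'X)^{r'}.
\]
Next sum $u^{|R/M_1|}u'^{\,|V/M_1|}$ over all pairs $M_1\subset R\cap V$, in both orders. This gives $z(uu')\sum_Ru^ru'^{\,r'}=z(u)z(u')$. Hence
\[
\mD_p=\frac{z(\alpha X)z(\alpha'X)z(\alpha Y)z(\alpha'Y)}{z(p^{k-2}XY)}=\frac{(1-W/p)(1-W)}{H(X)H(pX)H(Y)H(pY)} .
\]

\emph{Non-split primes.} If $p^i\mid\epsilon(M)$, then $\fa_M=p^i\fp^n$ with $n\ge0$. Let $g_i(y)$ be the sum of $y^n$ over all such $M$. Then $g_0=z(y)$, and we claim that for $i\ge1$
\begin{equation}\label{count}
g_i-g_{i-1}=\begin{cases}0&\text{if }p=q,\\[2pt] \dfrac{Q}{Q-1}\cdot\dfrac{p^i-p^{i-2}}{1-Qy}&\text{if }p\ne q.\end{cases}
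\end{equation}
If $p=q$, then $h$ is equivalent to $\Nm x_1+q\,\Nm x_2$. The vectors with $q^i\mid h(x)$ form a lattice with index ideal $(q^i)$, so $g_i=g_0$.

If $p\ne q$, then $-q$ is a local norm, so $h$ is isotropic. By self-duality $\Lambda_p$ has a basis in which $h(x_1,x_2)=\Tr(\ov x_1x_2/\delta)$. The lattices $M\not\subset\fp\Lambda_p$ with $\fa_M=\fp^r$ correspond to the points of $\bfP^1(\OK/\fp^r)$. Up to a swap of coordinates, such an $M$ is spanned by a vector $(1,x)$ and $0\oplus\fp^r$. Therefore $p^i\mid\epsilon(M)$ if and only if $p^i\mid\fp^r$ and $x\in\bfZ_p+p^i\Oo_{K,\fp}$. The last condition says that the point reduces into $\bfP^1(\bfZ/p^i)$. These lattices thus contribute $(p+1)p^{i-1}/(1-Qy)$ to $g_i$.

The remaining lattices are the $\fp M'$, and passing from $M'$ to $\fp M'$ multiplies both $\epsilon$ and the index ideal by $Q$. If $p=D$ they contribute $g_{i-1}$. If $p$ is inert they contribute $g_{i-2}$ for $i\ge2$, and $yg_0=g_0-1/(1-Qy)$ for $i=1$. So $(1-Qy)(g_i-g_{i-1})$ equals $(p+1)p^{i-1}$ in the ramified case and, by induction, $p^i$ in the inert case. This is \eqref{count}.

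Summing \eqref{count} we obtain
\[
(Q-1)(1-W)\sum_{i\geq0}W^ig_i(y)=\frac{QB}{1-Qy}-\frac1{1-y},
\]
where $B=1$ if $p=q$ and $B=(1-W/p)/(1-pW)$ otherwise. We recover $\mD_p$ from $\sum W^ig_i(y)$ by replacing $y^n$ with $c_p(\val_p(qQ^n))X^n$. The series $S(X)=\sum_nc_p(\val_p(qQ^n))X^n$ equals $C/H(X)$, where $C=a_f(q)$ if $p=q$ and $C=1-W/p$ otherwise. Replacing $X$ by $QX$ multiplies $W$ by $p^2$, so $B\,S(QX)=C/H(QX)$. Finally, the leading term of $H(X)$ is $W^2/Q$ if $p$ is inert and $W/Q$ if $p=D$. Therefore
\[
(1-W)\mD_p=\frac{C}{Q-1}\Bigl(\frac{Q}{H(QX)}-\frac1{H(X)}\Bigr)=\frac{C\,(1-W)(1-\chi_K(p)W)}{H(X)H(QX)}.\qedhere
\]
\end{proof}

\section{The elliptic Hecke algebra}\label{sec:hecke}

\begin{prop}\label{separate}
Let $\psi$ be a Dirichlet character of modulus $N_0$ prime to $\ell$, and let $2\le m\le k-2$. There are finitely many inert primes $q\nmid\ell N_0$ and elements $x_q\in\Oo$ such that, for $f\in\mN$,
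\[
\sum_qx_q\bigl(1+\psi(q)q^{1-m}\bigr)a_f(q)=\begin{cases}\eta&\text{if }f=\phi,\\-\eta&\text{if }f=\phi^\rho,\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
We first recall why $\bfT$ lies in the $\Oo$-span $\bfT'$ of the vectors $\mathbf t(g)=(\tr\rho_f(g))_f$, $g\in G_\bfQ$ (cf.\ \cite[Chapter 2]{Wiles}). We have $\mathbf t(1)=2$ and
\[
\mathbf t(g)\mathbf t(g')=\mathbf t(gg')+\chi_K\varepsilon^{k-2}(g')\,\mathbf t(gg'^{-1}),
\]
so $\bfT'$ is a ring. It contains $T_p$ for $p\nmid D\ell$. By (a) it contains $T_D=\frac12(\mathbf t(\Frob_D)+\mathbf t(\sigma\Frob_D))$, where $\sigma$ is an inertia element at $D$ with $\chi_K(\sigma)=-1$. So it contains the $T_n$ with $\ell\nmid n$, and these span $\bfT$. Indeed, a linear form $\bfT\to\Oo/\varpi$ vanishing on them is a mod $\varpi$ cusp form of weight $k-1\le\ell-2$ killed by the operator $\sum a(n)e(nz)\mapsto\sum na(n)e(nz)$. Such a form is zero \cite{Katz}. Hence there is $y\in\Oo[G_\bfQ]$ with $\mathbf t(y)=\eta\mathbf 1_\phi$.

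Let $\mu=\psi\varepsilon^{1-m}$, viewed as a character of $G_\bfQ$. No $\ov\rho_f\otimes\ov\mu$ is isomorphic to $\ov\rho_\phi$. Otherwise $\ov\varepsilon^{m-1}$ would occur in $\ov\rho_f$ on inertia at $\ell$, and by (b) it would equal $1$ or $\ov\varepsilon^{k-2}$. This is impossible, as $0<m-1<k-2<\ell-1$.

The image of $\Oo[G_\bfQ]$ in the sum of all the $\rho_f$ and $\rho_f\otimes\mu$ is a finite $\Oo$-algebra. Choose an element $u$ of it which acts as $1$ on the simple module $\ov\rho_\phi$ and as $0$ on the other simple modules. The idempotent $\lim u^{n!}$ acts as $1$ on those $\rho_f$ that reduce to $\ov\rho_\phi$. It acts as $0$ on the other $\rho_f$ and on all the $\rho_f\otimes\mu$. Multiplying $y$ by a preimage of this idempotent, we get $\sum_gy_gg\in\Oo[G_\bfQ]$ with
\[
\sum_gy_g\,(1+\mu(g))\,\mathbf t(g)=\eta\mathbf 1_\phi .
\]
Submodules of $\Oo^\mN$ are closed. By the Tchebotarev Density Theorem we may therefore take the $g$ to be Frobenius elements at primes $p\nmid D\ell N_0$. This gives a finite sum
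\[
\sum_py_p\bigl(1+\psi(p)p^{1-m}\bigr)a_f(p)=\eta\mathbf 1_\phi(f)\qquad(f\in\mN).
\]
Subtract the same relation for $f^\rho$. The split primes cancel, and $x_q=2y_q$ has the required property.
\end{proof}

\section{Eisenstein series and theta series}\label{sec:eis}

Let $\omega$ be a Hecke character of $K$ of infinity type $(z/|z|)^\nu$ with $0\le\nu\le k-7$. Put
\[
l=\nu+2,\qquad m=k-l,\qquad s_0=k-2-\nu/2,
\]
so that $5\le m\le k-2$. Let $\ff\ne\OK$ be an ideal prime to $\ell$ and divisible by the conductor of $\omega$. Put $\kappa(\fa)=\ov{\omega^*(\fa)}\,\Nm\fa^{\nu/2}$ if $\fa$ is prime to $\ff$, and $\kappa(\fa)=0$ otherwise; in particular $\kappa(0)=0$. For $a\in\OK$ we have $\kappa(a\OK)=a^\nu\omega_\ff(a)$, where $\omega_\ff$ is a character of $(\OK/\ff)^\times$ extended by zero. Hence $\kappa$ takes values in $\Oo$. Let $\psi$ be the restriction of $\omega_\ff$ to $\bfZ$. It is a Dirichlet character modulo $\Nm\ff$ with $\psi(-1)=(-1)^m$. Finally, let $q\nmid\ell\,\Nm\ff$ be an inert prime and let $\tau=\tau_q$.

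\subsection{Theta series}
Let $\fb$ run over integral ideals prime to $\ff$ which represent $\Cl_K$, and define
\[
\Theta(Z)=\sum_\fb\sum_{x\in M_2(\fb)}\kappa\bigl(\det(x)\fb^{-2}\bigr)\,e\bigl(\tr(x^*\tau xZ)/\Nm\fb\bigr).
\]
This series is integral, and only positive definite matrices occur in it.

\begin{lemma}\label{theta}
If $N$ is a sufficiently high power of $q\,\Nm\ff$, then $\Theta|_l\gamma=\psi(\det d)\,\Theta$ for all $\gamma\in\Gamma_0(N)$.
\end{lemma}

\begin{proof}
Fix $\fb$ and put $\tau'=\tau/\Nm\fb$. For a Schwartz function $\lambda$ on $2\times2$ matrices over the finite adeles of $K$, let
\[
\theta(\lambda)=\sum_{x\in M_2(K)}\lambda(x)(\det x)^\nu e(\tr x^*\tau'xZ).
\]
The theta transformation formula (\cite[Theorem A5.4]{Shimura00}, \cite{Kudla}) states that $\theta(\lambda)|_l\gamma=\theta(r(\gamma^{-1})\lambda)$ for $\gamma\in G(\bfQ)$, where $r=\otimes r_p$ is the Weil representation. Here $r_p(n(b))$ is multiplication by the standard additive character of $\tr(x^*\tau'xb)$, and $r_p(t(a))\lambda(x)=|\det a|_p^2\lambda(xa)$. The operator $r_p(J)$ is a multiple of the Fourier transform for the pairing $\Tr_{K/\bfQ}\tr(x^*\tau'y)$.

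The $\fb$-th summand of $\Theta$ is $\kappa(\fb)^{-2}\theta(\lambda)$, where $\lambda=\otimes\lambda_p$ is $\omega_\ff(\det x)$ times the characteristic function of the closure of $M_2(\fb)$. Each $\lambda_p$ is fixed by the integral $n(b)$, and an element $t(a)\in P(\bfZ_p)$ multiplies it by the $p$-component of $\psi$ evaluated at $\det a$.

If $p\nmid q\,\Nm\ff$, then $\lambda_p$ is the characteristic function of a self-dual lattice, hence an eigenvector of $J$. It is therefore fixed by the integral $\ov n(c)=Jn(-c)J^{-1}$, and so by $G(\bfZ_p)$. If $p\mid q\,\Nm\ff$ and $N$ is large, then $\lambda_p$ is fixed by the $\ov n(c)$ with $c\equiv0\pmod N$. The factorization $\gamma=n(bd^{-1})\,t((d^*)^{-1})\,\ov n(d^{-1}c)$ in $G(\bfZ_p)$ now gives the result.
\end{proof}

\subsection{Eisenstein series}
Fix $N$ as in Lemma \ref{theta}, and put $C_N=\pi^{1-2m}L^N(m,\psi)L^N(m-1,\psi\chi_K)$. Since $m>4$, the series
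\[
\mE(Z)=C_N\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\psi(\det d)\,j(\gamma,Z)^{-m}
\]
converges absolutely.

We recall the Siegel series. For $R\in\Her(K)$ let $\mathrm{den}(R)=[R\OK^2+\OK^2:\OK^2]^{1/2}$, and define $\mathrm{den}(R)$ in the same way over $K_p=K\otimes\bfQ_p$. Let $e_p$ be the character of $\bfQ_p$ which equals $e$ on $\bfZ[1/p]$. For non-singular $T\in\mS$ there is a polynomial $\Phi_p(T,X)\in\bfZ[X]$, equal to $1$ if $p\nmid\Delta(T)$, such that
\begin{gather}
\sum_{R\in\Her(K_p)/\Her(\Oo_{K,p})}e_p(\tr TR)X^{\val_p\mathrm{den}(R)}=(1-X)(1-\chi_K(p)pX)\,\Phi_p(T,X),\label{siegel}\\
\Phi_p(T,X)=\pm(p^2X)^{\val_p\Delta(T)}\,\Phi_p(T,p^{-4}X^{-1}).\label{siegelFE}
\end{gather}
See \cite[Theorem 13.6]{Shimura97} and \cite[\S2]{Ikeda}; both formulas are restated in \cite[\S2]{Katsurada17}.

\begin{lemma}\label{eis}
The form $\mE|_mJ$ is integral.
\end{lemma}

\begin{proof}
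For $\gamma\in\Gamma$ with $\det d\neq0$, the matrix $R=d^{-1}c$ is hermitian and $R\OK^2+\OK^2=d^{-1}\OK^2$, so $\mathrm{den}(R)=|\det d|$. Apply \eqref{onecusp} to $\ov n(R)$. It shows that $\gamma\mapsto-d^{-1}c/N$ is a bijection from $\Gamma_\infty\backslash\Gamma_0(N)$ onto the set of $R\in\Her(K)$ that are integral at the primes dividing $N$. Therefore
\[
(\mE|_mJ)(Z)=C_NN^{-2m}\sum_R\psi(\mathrm{den}(R))\,\mathrm{den}(R)^{-m}\det(Z/N+R)^{-m}.
\]
Poisson summation and \eqref{gamma} give the Lipschitz formula
\[
\sum_{S\in\Her(\OK)}\det(Z+S)^{-m}=\frac{(-1)^m(2\pi)^{2m-1}}{\sqrt D\,\Gamma(m)\Gamma(m-1)}\sum_{T\in\mS,\,T>0}(\det T)^{m-2}e(\tr TZ).
\]
The classes of $R$ modulo $\Her(\OK)$ form the group $\bigoplus_{p\nmid N}\Her(K_p)/\Her(\Oo_{K,p})$. So \eqref{siegel} applies, and its first two factors cancel the $L$-values in $C_N$. It follows that $\mE|_mJ$ is supported on $T>0$, and that the coefficient of $e(\tr TZ/N)$ is a unit times
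\[
\Delta(T)^{m-2}\prod_{p\nmid N}\Phi_p\bigl(T,\psi(p)p^{-m}\bigr).
\]
The factors with $p\ne\ell$ lie in $\Oo$. By \eqref{siegelFE},
\[
\Delta(T)^{m-2}\,\Phi_\ell\bigl(T,\psi(\ell)\ell^{-m}\bigr)\sim\Phi_\ell\bigl(T,\psi(\ell)^{-1}\ell^{m-4}\bigr)\in\Oo.\qedhere
\]
\end{proof}

\subsection{The inner product}
By Lemma \ref{theta} we may define a modular form of weight $k$ for $\Gamma$ by
\begin{equation}\label{Xi}
\Xi_q=\sum_{\gamma\in\Gamma_0(N)\backslash\Gamma}(\Theta\mE)|_k\gamma=C_N\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Theta|_k\gamma .
\end{equation}

\begin{lemma}\label{cusp}
The form $\Xi_q$ is integral and cuspidal.
\end{lemma}

\begin{proof}
Integrality follows from Theorem \ref{qexp}, applied to $\Theta$ and to $\mE|_mJ$.

For cuspidality, fix $g\in G(\bfQ)$ and $z$ with $\operatorname{Im}z>0$, and put $Z_y=\diag(z,iy)$. We must show that $(\Xi_q|_kg)(Z_y)\to0$ as $y\to\infty$. The terms of the second sum in \eqref{Xi} become $(\Theta|_l\gamma g)(Z_y)\,j(\gamma g,Z_y)^{-m}$. Only finitely many forms $\Theta|_l\gamma g$ occur, so the first factor is bounded uniformly for $y\ge1$. The second involves $j(\gamma g,\diag(z,w))$, a polynomial of degree at most one in $w$ with no zero in the upper half-plane. Hence $|j(\gamma g,Z_y)|$ is non-decreasing in $y$, and by dominated convergence it suffices to treat a single term.

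If the polynomial has degree one, the term tends to $0$. If it is constant, Cramer's rule shows that the entries of $\gamma gZ_y$ have degree at most one in $y$. So the imaginary part of $\gamma gZ_y$ is $Y_1+(y-1)Y_2$ with $Y_1>0$ and $Y_2\geq0$. Its determinant $y\operatorname{Im}(z)/|j(\gamma g,Z_y)|^2$ is unbounded, so $Y_2\ne0$. Since only positive definite matrices occur in $\Theta$, we get $\Theta(\gamma gZ_y)\to0$.
\end{proof}

\begin{prop}\label{inner}
There is $u\in\Oo^\times$, independent of $q$ and $f$, such that for all $f\in\mN$
\[
\langle\Xi_q,F_f\rangle=u\,q^{2-k}\bigl(1+\psi(q)q^{1-m}\bigr)a_f(q)\prod_{s\in\{s_0,\,s_0-1\}}\pi^{-2s}L^\ff(\BC(f),s,\ov\omega).
\]
\end{prop}

\begin{proof}
Consider
\[
I(s)=\int_{\Gamma_\infty\backslash\bfH}\Theta\,\ov{F_f}\,(\det Y)^{k-4+s}\,dX\,dY .
\]
The function $|\Theta F_f|(\det Y)^{(k+l)/2}$ is $\Gamma_0(N)$-invariant and rapidly decreasing. Comparison with the Eisenstein series $\sum_\gamma(\det\operatorname{Im}\gamma Z)^{m/2+\operatorname{Re}s}$ shows that $I(s)$ converges absolutely, and is holomorphic, for $m+2\operatorname{Re}s>4$. This half-plane contains $0$, and unfolding \eqref{Xi} gives $\langle\Xi_q,F_f\rangle=C_NI(0)$.

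For large $\operatorname{Re}s$ we integrate term by term. To $\fb$ and a non-singular $x\in M_2(\fb)$ attach the lattice $M=\fb^{-1}x\OK^2\subset\Lambda$. Then $\fa_M=\det(x)\fb^{-2}$, and the matrix $x^*\tau x/\Nm\fb$ has the same invariants $\epsilon$ and $\Delta$ as $M$. Conversely, $\fb M$ is free if and only if $\fb^2\fa_M$ is principal. As $h_K$ is odd, each $M$ arises from exactly one $\fb$ and one coset $x\GL_2(\OK)$.

The group $\{a\mid t(a)\in\Gamma\}$ has index $\frac12\#\OK^\times$ in $\GL_2(\OK)$, and only $\pm I$ acts trivially on $Y$. The lattice $\Her(\OK)$ has covolume $\sqrt D/2$. Using \eqref{gamma} and $\ov{A_f(M)}=-A_f(M)$, we find
\begin{multline*}
I(s)=-\tfrac12\,\#\OK^\times\sqrt D\;\pi\,\Gamma(k-2+s)\,\Gamma(k-3+s)\,(16\pi^2q/D)^{2-k-s}\\
\times\sum_MA_f(M)\,\kappa(\fa_M)\,\Nm\fa_M^{\,2-k-s}.
\end{multline*}
Apply Proposition \ref{dirichlet} to the function $\fa\mapsto\kappa(\fa)\Nm\fa^{2-k-s}$, for which $W_p=\psi(p)p^{1-m-2s}$. It shows that the last sum equals
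\[
a_f(q)\bigl(1+\psi(q)q^{1-m-2s}\bigr)\,\frac{L^\ff(\BC(f),s_0+s,\ov\omega)\,L^\ff(\BC(f),s_0-1+s,\ov\omega)}{L^N(m+2s,\psi)\,L^N(m-1+2s,\psi\chi_K)} .
\]
We have $s_0-1-k/2=(m-4)/2$, so all four Euler products converge absolutely for $m+2\operatorname{Re}s>4$. The resulting formula for $I(s)$ thus holds at $s=0$, where its denominator cancels against $C_N$. The total power of $\pi$ is $(1-2m)+(5-2k)=2-4s_0$. The remaining constants are units because $\ell>k$ and $\ell\ne D$.
\end{proof}

\section{Congruence}\label{sec:cong}

We can now prove the main theorem. Its statement repeats all the standing assumptions; the adelic notation is explained in Remark \ref{adelic}.

\begin{thm}\label{main}
Let $K$ be an imaginary quadratic field of prime discriminant $-D$. Let $k$ be a positive integer divisible by $\#\OK^\times$, and let $\ell>k$ be a prime not dividing $D(D-1)$. Let $\phi\in S_{k-1}(D,\chi_K)$ be a newform which is ordinary at $\ell$, with $\ov\rho_\phi|_{G_K}$ absolutely irreducible. Choose
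\begin{itemize}
\item a Hecke character $\xi$ of $K$ of conductor prime to $\ell$ and infinity type $(z/|z|)^{-t}$, where $-k\le t<-6$;
\item an everywhere unramified Hecke character $\beta$ of infinity type $(z/|z|)^k$;
\item a character $\chi$ of $\Cl_K$.
\end{itemize}
Let $E/\bfQ_\ell$ be a sufficiently large finite extension with uniformizer $\varpi$, and suppose that
\[
n:=\val_\varpi\Lint(\Symm\phi,k)-\sum_{j=1}^2\val_\varpi\Lint\bigl(\BC(\phi),j+(t+k)/2,\beta\ov\xi\chi^{-1}\bigr)>0 .
\]
Then $\mS^\chi_{k,-k/2}$ contains a form which is orthogonal to the Maass space and congruent to $f_{\phi,\chi}$ modulo $\varpi^n$.
\end{thm}

\begin{rem}
This contains the main theorem of \cite[\S8]{Klosin15}. There it is assumed that $\ell\nmid\#(\OK/N')^\times$ for a certain multiple $N'$ of $D$, which implies $\ell\nmid D-1$. The further assumptions made there, that $\ell\nmid h_K$ and that a volume constant is $\ell$-integral, are not needed.
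\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
The condition on $t$ forces $k\geq8$. Put $\omega=\beta\ov\xi\chi^{-1}$ and $\nu=t+k$. Then $\omega$ has infinity type $(z/|z|)^\nu$ with $0\le\nu\le k-7$, and its conductor $\fc$ is prime to $\ell$.

Section \ref{sec:eis} requires a modulus $\ff\ne\OK$, so we add to $\fc$ a prime at which the relevant Euler factors of $\phi$ are units. The commutator subgroup of $G_K$ contains an element $g$ with $\ov\rho_\phi(g)$ not unipotent. Otherwise its image would be trivial or would fix a unique line, and either case contradicts absolute irreducibility. As $\det\ov\rho_\phi(g)=1$, we have $\det(1-\ov\rho_\phi(g))\ne0$. The functions $\fp\mapsto\ov{\omega^*(\fp)}\,\Nm\fp^{-s}$ for $s=s_0,s_0-1$ are algebraic Hecke characters. They define characters $G_K\to\Oo^\times$, which are trivial on $g$. By the Tchebotarev Density Theorem there is therefore a prime $\fp\nmid D\ell\fc$ with
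\[
H_{\phi,\fp}\bigl(\ov{\omega^*(\fp)}\,\Nm\fp^{-s}\bigr)\equiv\det(1-\ov\rho_\phi(g))\not\equiv0\pmod\varpi\qquad(s=s_0,\ s_0-1).
\]
We take $\ff=\fc\fp$. Then $L^\ff(\BC(\phi),s,\ov\omega)\sim L(\BC(\phi),s,\ov\omega)\neq0$ at these two points.

Let $x_q$ be given by Proposition \ref{separate}, with $\psi$ and $m$ as in section \ref{sec:eis}, and set
\[
\Xi=\sum_qx_q\,q^{k-2}\,\Xi_q .
\]
By Lemma \ref{cusp} this is an integral element of $S_k(\Gamma)$. By Proposition \ref{inner} it is orthogonal to $F_f$ for every $f\ne\phi,\phi^\rho$, and
\[
\langle\Xi,F_\phi\rangle\sim\eta\prod_{s\in\{s_0,\,s_0-1\}}\pi^{-2s}L(\BC(\phi),s,\ov\omega)\sim\eta\prod_{j=1}^2\pi^{-\nu-2j}L(\BC(\phi),j+\nu/2,\omega).
\]
The second step is \eqref{FE}: we have $k-1-s_0=1+\nu/2$, and the gamma factors are factorials of integers less than $\ell$. On the other hand Theorems \ref{lift} and \ref{hida} give
\[
\langle F_\phi,F_\phi\rangle\sim\eta\,(\Omega_\phi^+\Omega_\phi^-)^2\,\Lint(\Symm\phi,k).
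\]
Hence the projection of $\Xi$ to the Maass space is $CF_\phi$, where
\[
C=\frac{\langle\Xi,F_\phi\rangle}{\langle F_\phi,F_\phi\rangle}\sim\frac1{\Lint(\Symm\phi,k)}\prod_{j=1}^2\frac{L(\BC(\phi),j+\nu/2,\omega)}{\pi^{\nu+2j}\,\Omega_\phi^+\Omega_\phi^-}\neq0 .
\]
Omitting the Euler factors at the prime above $D$ multiplies the product by an element of $\Oo$. So $\val_\varpi(C)\le-n$.

The cusp form $F=F_\phi-C^{-1}\Xi$ is therefore orthogonal to the Maass space, integral, and congruent to $F_\phi$ modulo $\varpi^n$. By Remark \ref{adelic}, the tuple $(-i\sqrt D\,\chi(b)F)_b$ is the required element of $\mS^\chi_{k,-k/2}$.
\end{proof}

\begin{rem}
The congruence is never vacuous. We have $A_\phi(\tau_q)=a_\phi(q)$, and this is a unit for some inert $q$. Otherwise $\ov\rho_\phi\cong\ov\rho_\phi\otimes\chi_K$, and $\ov\rho_\phi|_{G_K}$ would not be absolutely irreducible.
\end{rem}

\end{document}
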